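# The Intrinsic Riemannian Proximal Gradient Method: Sharp Dependence on Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how curvature affects the intrinsic Riemannian proximal gradient method for a nonconvex sum $g+h$, where $g$ is $L$-smooth and $h$ is lower semicontinuous. Let $\Delta$ be the initial optimality gap. On every symmetric space, the stepsize $1/(2L)$ yields an $\varepsilon$-stationary point within $1+10L\Delta/\varepsilon^2$ iterations. This is the optimal Euclidean order, with a constant independent of the geometry. On a general complete manifold with sectional curvature $|K|\le\kappa$ and $\|\operatorname{grad}g\|\le G$, the bound is $O\big((L+G\min\{\sqrt\kappa,L/\varepsilon\})\Delta/\varepsilon^2\big)$. We show that no stepsize rule removes the second term. Without a curvature bound, the worst-case complexity of the method is therefore exactly of order $\varepsilon^{-3}$.

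**Keywords.** proximal gradient method, Riemannian manifolds, symmetric spaces, nonconvex optimization, iteration complexity

## 1 Introduction

Many nonsmooth problems on a Riemannian manifold $\mathcal M$ have the form
$$\min_{p\in\mathcal M} f(p),\qquad f=g+h, \tag{1.1}$$
where $g$ has an $L$-Lipschitz gradient and $h$ is a regularizer or the indicator function of a constraint. Write $\Delta=f(p_0)-\inf f$ for a starting point $p_0$. In Euclidean space, the proximal gradient method finds a subgradient of norm at most $\varepsilon$ in $O(L\Delta/\varepsilon^2)$ iterations. In high dimension this order is optimal among first-order methods, even for $h=0$ [4].

One family of Riemannian methods poses the nonsmooth subproblem in a tangent space or in an embedding; see [5, 15] and, more recently, [14, 17]. A second family is intrinsic: a geodesic gradient step for $g$ is followed by the proximal map of $h$ on $\mathcal M$. On Hadamard manifolds, this method was studied under the Kurdyka–Łojasiewicz property in [8], and for convex $h$ without a Lipschitz gradient in [1]. For convex constraints on Hadamard manifolds, [9] gives an $O(1/\sqrt N)$ rate for the step lengths. Convex objectives are treated in [3].

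The closest work is that of Bergmann, Jasa, John and Pfeffer [2], who allow both summands to be nonconvex and the curvature to have either sign. They prove an $O(\varepsilon^{-2})$ complexity bound and the stationarity of accumulation points [2, Theorems 4.9 and 4.10]. They assume two-sided curvature bounds, compact sublevel sets, and a locally Lipschitz $h$ that is bounded below. To our knowledge, theirs is the best available bound on subgradients for this method.

The constant in their bound grows with the curvature, and also with the oscillation of $h$ or the diameter of the sublevel set (Remark 4.7). Neither gradient descent nor the proximal point method pays such a price. We ask whether their combination must.

### 1.1 Contributions

Let $N(\varepsilon)$ be the number of iterations completed before the first one that produces a subgradient of norm at most $\varepsilon$. We show the following.

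- **Only curvature along the gradient matters** (Theorem 4.4). We have $N(\varepsilon)\le 2(3L+\Lambda_++\Lambda_-)\Delta/\varepsilon^2$, where $\Lambda_\pm^2$ bound the Jacobi operator along gradient steps. No injectivity radius, compactness, or Lipschitz continuity of $h$ is needed.
- **On symmetric spaces, curvature costs nothing** (Theorem 5.2). The stepsize $1/(2L)$ gives $N(\varepsilon)\le10L\Delta/\varepsilon^2$. This covers spheres, oblique manifolds, Grassmannians, rotation groups, hyperbolic spaces, positive definite matrices with the affine-invariant metric, and their products.
- **No curvature bound is needed for a rate** (Theorem 6.2). On every complete manifold, $N(\varepsilon)\le240L\max\{1,G/\varepsilon\}\Delta/\varepsilon^2$, where $G$ bounds the gradient of $g$.
- **These bounds are sharp** (Theorem 7.1). On some surface with $|K|\le\kappa$, every stepsize sequence needs on the order of $G\min\{\sqrt\kappa,L/\varepsilon\}\Delta/\varepsilon^2$ iterations.

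Several ideas come from earlier work. Léger and Aubin-Frankowski [16] identified $c$-concavity as the descent condition for forward–backward methods with a general cost. Villani [18, Theorem 13.5] and Glaudo [10] give sufficient conditions for $c$-concavity on compact manifolds, and Glaudo's explicit constants involve the injectivity radius and the diameter. Our Lemma 4.3 is a quantitative statement of this type that also controls the residual. Its proof uses two classical tools, Weierstrass's fields of extremals and Riccati comparison. That negative curvature restricts smooth convex functions is known from [6, 12], and Lemma 5.1 is in the same spirit.

### 1.2 Organization

Section 2 fixes notation, and Section 3 states the method. Section 4 contains the general convergence theory. Symmetric spaces are treated in Section 5 and manifolds without curvature bounds in Section 6. Section 7 gives the lower bound, and Section 8 concludes.

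## 2 Preliminaries

Throughout, $\mathcal M$ is a complete, connected, finite-dimensional Riemannian manifold with distance $d$; see [7] for background. The curvature tensor is normalized so that $K=\langle R(X,Y)Y,X\rangle$ for orthonormal $X,Y$. We write $V=\operatorname{grad}g$. The initial velocities of minimal geodesics from $q$ to $z$ form the set
$$W(q,z)=\{w\in T_q\mathcal M:\ \exp_qw=z,\ \|w\|=d(q,z)\}.$$
Away from the cut locus, $W(q,z)=\{\log_qz\}$.

A $C^1$ function $g$ is *$L$-smooth* on an open set $U$, with $L>0$, if every piecewise smooth curve $\sigma:[0,1]\to U$ satisfies
$$\|V(\sigma(1))-P_\sigma V(\sigma(0))\|\le L\,\operatorname{length}(\sigma), \tag{2.1}$$
where $P_\sigma$ is parallel transport. It suffices to require this for short geodesics, which is the usual definition. Indeed, $V$ is then locally Lipschitz, and its covariant derivative along any $\sigma$ has norm at most $L\|\sigma'\|$ almost everywhere. For $g\in C^2$, condition (2.1) means $\|\operatorname{Hess}g\|\le L$.

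We denote by $\partial$ the limiting subdifferential. If $h$ is locally Lipschitz, the Clarke subdifferential may be used instead. We need three standard properties, which hold for both:

1. $\partial h$ contains the Fréchet subdifferential of $h$.
2. $\partial f=V+\partial h$.
3. If $x_j\to x$, $f(x_j)\to f(x)$, and $X_j\in\partial f(x_j)$ satisfy $\|X_j\|\to0$, then $0\in\partial f(x)$.

A point $p$ is *$\varepsilon$-stationary* if $\partial f(p)$ contains a vector of norm at most $\varepsilon$.

## 3 The Riemannian Proximal Gradient Method

Let $T_s(x)=\exp_x(-sV(x))$. Given $p\in\operatorname{dom}h$ and $\lambda>0$, put
$$z=T_\lambda(p),\qquad H(q)=h(q)+\frac1{2\lambda}d^2(q,z).$$
A *$\lambda$-step* from $p$ is a pair $(q,\xi)$ such that
$$H(q)\le H(p),\qquad \xi\in\partial f(q)\cap\big(V(q)+\lambda^{-1}\operatorname{conv}W(q,z)\big). \tag{3.1}$$

> **Algorithm 1** (the method of [2]). Given $p_0\in\operatorname{dom}h$, for $k=0,1,\dots$ choose a stepsize $\lambda_k$ and let $(p_{k+1},\xi_{k+1})$ be a $\lambda_k$-step from $p_k$.

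In [2], $q$ is any Clarke stationary point of $H$ with $H(q)\le H(p)$. Such a point satisfies (3.1) for some $\xi$, because the Clarke subdifferential of $\frac12d^2(\cdot,z)$ at $q$ is $-\operatorname{conv}W(q,z)$.

We call a step *exact* if $q$ minimizes $H$ and $\xi=V(q)+w/\lambda$ with $w\in W(q,z)$. Every minimizer $q$ and every such $w$ give a step. Indeed, the triangle inequality through $\exp_q(w/2)$ provides a smooth function that touches $\frac12d^2(\cdot,z)$ from above at $q$ and has gradient $-w$ there. Hence $w/\lambda$ is a Fréchet subgradient of $h$.

For lower semicontinuous $h$, exact steps exist whenever $H$ is coercive. This holds if $h$ is bounded below. It also holds if $f$ is bounded below, $g$ is $L$-smooth on $\mathcal M$, and $\lambda<1/L$.

Since $d(p,z)\le\lambda\|V(p)\|$, every step satisfies
$$f(p)-f(q)\ \ge\ E(q):=\frac{d^2(q,z)}{2\lambda}-\frac\lambda2\|V(p)\|^2+g(p)-g(q). \tag{3.2}$$
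The function $E$ does not involve $h$. Our upper bounds on $N(\varepsilon)$ all come from lower bounds on $E$.

## 4 Convergence

**Assumption 4.1.**

1. The function $h:\mathcal M\to\mathbb R\cup\{+\infty\}$ is proper and lower semicontinuous, and $\Delta<\infty$.
2. The function $g\in C^1(\mathcal M)$ is $L$-smooth on an open set $U$.
3. There are $\Lambda_+,\Lambda_-\ge0$ such that, for all $x\in U$, the geodesic $\gamma_x(s)=T_s(x)$, $0\le s\le1/L$, satisfies
$$-\Lambda_-^2I\preceq R(\cdot,\gamma_x')\gamma_x'\preceq\Lambda_+^2I .$$

If $|K|\le\kappa$ and $\|V\|\le G$ on $U$, then item 3 holds with $\Lambda_\pm=G\sqrt\kappa$. The main case is $U=\mathcal M$. Smaller sets are treated in Section 4.4.

We use the following quantities, read as limits when $\Lambda_\pm=0$:
$$\varphi_+(s)=\cos(\Lambda_+s)-\frac L{\Lambda_+}\sin(\Lambda_+s),\qquad \varphi_-(s)=\cosh(\Lambda_-s)+\frac L{\Lambda_-}\sinh(\Lambda_-s).$$
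The function $\varphi_+$ decreases until its first positive zero,
$$\lambda_*=\frac{\arctan(\Lambda_+/L)}{\Lambda_+}\in\Big[\frac1{\sqrt{L^2+\Lambda_+^2}},\ \frac1L\Big].$$
For $0<\lambda<\lambda_*$, set
$$m_\lambda=\Lambda_+\cot(\lambda\Lambda_+)-L,\qquad \mu_\lambda=\Lambda_-\coth(\lambda\Lambda_-)+L,\qquad C_\lambda=\frac{e^{L\lambda/\varphi_+(\lambda)}}{\varphi_+(\lambda)}.$$
Then $m_\lambda>0$, $C_\lambda\ge1$, and $\mu_\lambda\le L+\Lambda_-+1/\lambda$. Differentiating $\sin(\Lambda_+s)/(\Lambda_+\varphi_+)$ and $\sinh(\Lambda_-s)/(\Lambda_-\varphi_-)$ gives
$$\int_0^\lambda\varphi_+^{-2}\,ds=\frac1{m_\lambda},\qquad\int_0^\lambda\varphi_-^{-2}\,ds=\frac1{\mu_\lambda}. \tag{4.1}$$

### 4.1 Sufficient decrease

We first control the differential of the gradient step.

**Lemma 4.2.** *Let items 2 and 3 of Assumption 4.1 hold, with $g$ of class $C^\infty$ on $U$. Let $x\in U$ and $0\le s<\lambda_*$, and write $J(s)=\mathrm dT_s(x)$ in a parallel orthonormal frame along $\gamma_x$. Then $\|J(s)X\|\ge\varphi_+(s)\|X\|$ for all $X$. Moreover, $S=-J'J^{-1}$ is symmetric and satisfies $S\succeq-(\varphi_-'/\varphi_-)I$.*

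*Proof.* Let $R(s)=R(\cdot,\gamma_x')\gamma_x'$. The Jacobi equation reads
$$J''+RJ=0,\qquad J(0)=I,\qquad J'(0)=-\operatorname{Hess}g(x).$$
The Wronskian $J^\top J'-J'^\top J$ is constant, hence zero. As long as $J$ is invertible, $S$ is therefore symmetric and solves $S'=S^2+R$ with $S(0)=\operatorname{Hess}g(x)$.

The largest eigenvalue $\overline a$ and the smallest eigenvalue $\underline a$ of $S$ are locally Lipschitz. Almost everywhere they satisfy
$$\overline a'\le\overline a^2+\Lambda_+^2,\qquad \underline a'\ge\underline a^2-\Lambda_-^2 .$$
The functions $a_\pm=-\varphi_\pm'/\varphi_\pm$ solve $a_\pm'=a_\pm^2\pm\Lambda_\pm^2$ with $a_\pm(0)=\pm L$. Scalar comparison gives $a_-I\preceq S\preceq a_+I$.

It follows that $(\|JX\|^2)'\ge-2a_+\|JX\|^2$, so $\|JX\|\ge\varphi_+\|X\|$. In particular, $J$ cannot become singular before $\lambda_*$. ∎

The next lemma is the central estimate. The point $q$ may be far from $p$ and may lie in the cut locus of $z$.

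**Lemma 4.3.** *Let items 2 and 3 of Assumption 4.1 hold. Let $0<\lambda<\lambda_*$, $p,q\in\mathcal M$, and $z=T_\lambda(p)$. Suppose that $U$ contains the closed ball $\overline B(p,r)$, where $r=C_\lambda\big(d(q,z)+\lambda\|V(p)\|\big)$. Then every $\xi\in V(q)+\lambda^{-1}\operatorname{conv}W(q,z)$ satisfies*
$$E(q)\ge\max\Big\{\frac{\|\xi\|^2}{2\mu_\lambda},\ \frac{m_\lambda}2\,d^2(p,q)\Big\}. \tag{4.2}$$

*Proof.* By convexity of the norm, we may take $\xi=V(q)+w/\lambda$ with $w\in W(q,z)$. Let $c(s)=\exp_q(sw/\lambda)$, so that $c(0)=q$ and $c(\lambda)=z$. In Steps 1–3, assume that $g$ is $C^\infty$ on $U$.

*Step 1: lifting $c$.* We construct a curve $x:[0,\lambda]\to\overline B(p,r)$ with
$$T_s(x(s))=c(s),\qquad x(\lambda)=p.$$
By Lemma 4.2 and the implicit function theorem, a smooth solution exists near $s=\lambda$. Put
$$Y(s)=\gamma_{x(s)}'(s),\qquad e(s)=c'(s)-Y(s).$$
Differentiating the defining equation gives $e=Jx'$, where $J$ is the matrix of Lemma 4.2 for the point $x(s)$ at time $s$.

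Let $\ell(s)$ be the length of $x$ on $[s,\lambda]$. Since $\|Y\|=\|V(x)\|\le\|V(p)\|+L\ell$, we have
$$-\ell'=\|x'\|\le\frac{d(q,z)/\lambda+\|V(p)\|+L\ell}{\varphi_+(\lambda)}.$$
Gronwall's inequality gives $\ell\le r$. Thus $x$ has bounded speed and stays in the compact set $\overline B(p,r)\subset U$. The solution therefore continues to all of $[0,\lambda]$. Since $T_0$ is the identity,
$$x(0)=q,\qquad e(0)=w/\lambda+V(q)=\xi .$$

*Step 2: an identity for $E$.* For a Jacobi field, $\langle J(t)X,\gamma_x'(t)\rangle$ is affine in $t$. The initial conditions therefore give
$$\langle e,Y\rangle=-\langle V,x'\rangle+s\langle\nabla_{x'}V,V\rangle,$$
with $V$ evaluated at $x(s)$. Consequently,
$$\frac{d}{ds}\Big[g(x(s))-\frac s2\|V(x(s))\|^2\Big]=-\langle e,Y\rangle-\frac12\|Y\|^2=\frac12\|e\|^2-\frac12\|c'\|^2 .$$
Integrating over $[0,\lambda]$ and using $\|c'\|=d(q,z)/\lambda$, we obtain
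$$E(q)=\frac12\int_0^\lambda\|e(s)\|^2\,ds. \tag{4.3}$$

*Step 3: the two bounds.* Let $\Gamma(s,t)=T_t(x(s))$, so that $Y(s)=\partial_t\Gamma(s,s)$. We have $D_t\partial_t\Gamma=0$ and $D_s\partial_t\Gamma=D_t\partial_s\Gamma$. Hence the covariant derivative of $Y$ along $c$ is $J'x'=-Se$. As $c$ is a geodesic,
$$\frac{De}{ds}=Se .$$
Lemma 4.2 now gives $\|e(s)\|\ge\|\xi\|/\varphi_-(s)$. With (4.1) and (4.3), this is the first bound in (4.2).

The second bound follows from the Cauchy–Schwarz inequality:
$$d^2(p,q)\le\Big(\int_0^\lambda\|x'\|\,ds\Big)^2\le\Big(\int_0^\lambda\frac{\|e\|}{\varphi_+}\,ds\Big)^2\le\frac{2E(q)}{m_\lambda}.$$

*Step 4: general $g$.* Choose $r'>r$ with $\overline B(p,r')\subset U$. As in [11], mollify $g$ in finitely many charts and glue with a partition of unity. This gives smooth functions $g_j\to g$ in $C^1$ on $\overline B(p,r')$ with $\|\operatorname{Hess}g_j\|\le L+o(1)$ there.

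To see the Hessian bound, note that in each chart the Hessian of the mollified function differs by $o(1)$ from the mollified Hessian. The additional terms caused by gluing contain only $C^1$ errors.

After adding a smooth function of $C^2$ norm $o(1)$, we may also assume $\operatorname{grad}g_j(p)=V(p)$, so that $z$ is unchanged. By compactness, item 3 holds for $g_j$ on $B(p,r')$ with constants $\Lambda_\pm+o(1)$. For large $j$, Steps 1–3 apply to $g_j$ on this ball, which contains $q$. Letting $j\to\infty$ proves (4.2). ∎

### 4.2 Stepsizes

We use either a constant stepsize $\lambda\in(0,\lambda_*)$ or backtracking. For backtracking, fix $\bar\lambda>0$ and $\eta\in(0,1)$. Try $\lambda=\bar\lambda,\eta\bar\lambda,\eta^2\bar\lambda,\dots$, and accept the first $\lambda$-step that satisfies
$$f(p)-f(q)\ge\frac\lambda4\|\xi\|^2. \tag{4.4}$$
A trial for which no step exists is rejected.

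Let $U=\mathcal M$ and $\Lambda=\max\{\Lambda_+,\Lambda_-\}$. If $\lambda<1/(L+\Lambda)$, then $\lambda<\lambda_*$ and $\mu_\lambda\le2/\lambda$, so (3.2) and (4.2) imply (4.4). Hence backtracking terminates, and
$$\lambda_k\ge\min\{\bar\lambda,\ \eta/(L+\Lambda)\}. \tag{4.5}$$

### 4.3 Sublinear and global convergence

**Theorem 4.4.** *Let Assumption 4.1 hold with $U=\mathcal M$. For every constant stepsize $\lambda\in(0,\lambda_*)$, the subgradients $\xi_k\in\partial f(p_k)$ of Algorithm 1 satisfy*
$$\sum_{k\ge1}\|\xi_k\|^2\le2\mu_\lambda\Delta .$$
*In particular, the stepsize $\lambda=1/(2L+\Lambda_+)$ gives*
$$N(\varepsilon)\le\frac{2(3L+\Lambda_++\Lambda_-)\Delta}{\varepsilon^2}.$$
*With backtracking, $\sum_{k\ge1}\|\xi_k\|^2\le4\max\{1/\bar\lambda,(L+\Lambda)/\eta\}\,\Delta$.*

*Proof.* For a constant stepsize, (3.2) and Lemma 4.3 give
$$f(p_k)-f(p_{k+1})\ge\frac{\|\xi_{k+1}\|^2}{2\mu_\lambda}.$$
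Sum over $k$. The stepsize $1/(2L+\Lambda_+)$ is below $\lambda_*$ and gives $\mu_\lambda\le3L+\Lambda_++\Lambda_-$. For backtracking, sum (4.4) and use (4.5). ∎

**Theorem 4.5.** *In the setting of Theorem 4.4, suppose that $h$ is continuous on its domain or that all steps are exact. Then every accumulation point $p^*$ of $(p_k)$ satisfies $0\in\partial f(p^*)$.*

*Proof.* Let $p_k\to p^*$ along a subsequence. Lower semicontinuity gives $p^*\in\operatorname{dom}h$. Since $\|\xi_k\|\to0$, it suffices to show $h(p_k)\to h(p^*)$. This is clear in the first case.

For exact steps, let $z_{k-1}=T_{\lambda_{k-1}}(p_{k-1})$. Minimality of $p_k$ gives
$$h(p_k)\le h(p^*)+\frac{d^2(p^*,z_{k-1})-d^2(p_k,z_{k-1})}{2\lambda_{k-1}}.$$
Along the subsequence, $d(p_k,z_{k-1})/\lambda_{k-1}=\|\xi_k-V(p_k)\|$ is bounded. The stepsizes are bounded away from zero, so the fraction tends to zero. Lower semicontinuity completes the proof. ∎

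### 4.4 Smoothness near the sublevel set

Let $\mathcal L_0=\{f\le f(p_0)\}$. Global smoothness of $g$ can be traded for the bounds on $h$ and $V$ used in [2].

**Corollary 4.6.** *Let Assumption 4.1 hold. Suppose that $h\ge h_{\min}$ on $\mathcal M$, and that $h\le h_{\max}$ and $\|V\|\le G$ on $\mathcal L_0$, where $G>0$. For $0<\lambda<\lambda_*$, put*
$$\rho=2\lambda G+\sqrt{2\lambda(h_{\max}-h_{\min})}.$$
*If $U\supset\overline B(p,C_\lambda\rho)$ for all $p\in\mathcal L_0$, then the conclusions of Theorems 4.4 and 4.5 hold for the constant stepsize $\lambda$.*

*Proof.* Let $p\in\mathcal L_0$. The inequality $H(q)\le H(p)$ gives
$$d^2(q,z)\le\lambda^2G^2+2\lambda(h_{\max}-h_{\min}).$$
Hence $d(q,z)+\lambda\|V(p)\|\le\rho$, and Lemma 4.3 applies. In particular $q\in\mathcal L_0$, so we may proceed by induction. ∎

**Remark 4.7 (comparison with [2]).** Suppose that $\mathcal L_0$ is compact, $h$ is bounded below, and $g$ is $L$-smooth on some neighbourhood of $\mathcal L_0$. On a smaller, relatively compact neighbourhood, item 3 of Assumption 4.1 holds automatically. Since $C_\lambda\rho\to0$ as $\lambda\to0$, Corollary 4.6 applies to all small stepsizes. It thus covers the setting of [2], whose proof also uses smoothness at trial points not yet known to lie in $\mathcal L_0$.

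The last step in the proof of [2, Lemma 4.8] omits a factor $1/\lambda$ in front of the curvature constant $\sigma\ge1$. With this factor restored, their complexity bound is
$$\frac{2(\sigma+\lambda L)^2}{\lambda(\zeta_\delta-\lambda L)}\cdot\frac\Delta{\varepsilon^2},\qquad 0<\zeta_\delta\le1 .$$
Let $\kappa_{\min}\le K\le\kappa_{\max}$.

- If $\kappa_{\max}>0$, they require $\lambda\le\pi^2/\big(32\kappa_{\max}(h_{\max}-h_{\min})\big)$. The prefactor is then at least of order $\kappa_{\max}(h_{\max}-h_{\min})$.
- If $\kappa_{\max}\le0$, their $\sigma$ is at least $\sqrt{|\kappa_{\min}|}\operatorname{diam}\mathcal L_0$. The prefactor is then at least $8|\kappa_{\min}|(\operatorname{diam}\mathcal L_0)^2L$.

## 5 Symmetric Spaces

A manifold is *locally symmetric* if $\nabla R=0$. On such a manifold, item 3 of Assumption 4.1 follows from the smoothness of $g$. The reason is that a Lipschitz gradient cannot have a large component in directions that short loops rotate.

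**Lemma 5.1.** *Let $\mathcal M$ be locally symmetric, and let $g$ be $L$-smooth on the open ball $B(x,2\|v\|/L)$, where $v=V(x)$. Then*
$$-\frac{5\pi^2}4L^2I\preceq R(\cdot,v)v\preceq\frac{\pi^2}4L^2I .$$

*Proof.* Let $\chi\ne0$ be an eigenvalue of $R(\cdot,v)v$, and let $\tau=\pm1$ be its sign.

*Step 1: a totally geodesic surface.* We use the following standard facts [13, Chapters II and IV]. The universal cover of $\mathcal M$ is a symmetric space. Its isometry algebra splits as $\mathfrak k\oplus\mathfrak p$ with $\mathfrak p\cong T_x\mathcal M$, and $R(X,Y)Z=-[[X,Y],Z]$ on $\mathfrak p$. The Killing form $\mathsf B$ is negative definite on $\mathfrak k$. Every subspace of $\mathfrak p$ that is closed under $R$ is tangent to a complete totally geodesic submanifold.

Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ containing $v$. For $Z,Z'\in\mathfrak a$, the operators
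$$R(\cdot,Z)Z'=-\operatorname{ad}Z\operatorname{ad}Z'|_{\mathfrak p}$$
commute, and they are self-adjoint by the symmetries of $R$. Choose a common unit eigenvector $X$ with $R(X,v)v=\chi X$, and write $R(X,Z)Z'=\beta(Z,Z')X$. Since $R(\cdot,v)v$ vanishes on $\mathfrak a$, we have $X\perp\mathfrak a$.

The operators $\operatorname{ad}Z$ commute, so $\beta(Z,Z)\beta(v,v)=\beta(Z,v)^2$. Hence there is a nonzero $A\in\mathfrak a$ with
$$\beta(Z,Z')=\tau\langle A,Z\rangle\langle A,Z'\rangle,\qquad\chi=\tau\langle A,v\rangle^2 .$$

If $Z\in\mathfrak a$ is orthogonal to $A$, then
$$\mathsf B([Z,X],[Z,X])=-\mathsf B(X,[Z,[Z,X]])=0,$$
so $[Z,X]=0$. Thus $[Z,X]$ is a multiple of $[A,X]$ for every $Z\in\mathfrak a$. The Jacobi identity gives
$$[Z,[[A,X],X]]=-\beta(Z,A)[X,X]+[[A,X],[Z,X]]=0 .$$
By maximality, $R(A,X)X\in\mathfrak a$. Since $\langle R(A,X)X,Z\rangle=\beta(Z,A)$, we conclude that
$$R(A,X)X=\tau\|A\|^2A,\qquad R(X,A)A=\tau\|A\|^4X .$$

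So $\operatorname{span}\{A,X\}$ is closed under $R$ and has sectional curvature $\tau a^2$, where $a=\|A\|$. Let $\Sigma$ be the sphere or hyperbolic plane of this curvature. We obtain a totally geodesic isometric immersion $\iota:\Sigma\to\mathcal M$, tangent to this plane at $\iota(o)=x$.

Put $u=g\circ\iota$. Its gradient is the projection of $V$ onto a parallel subbundle. Hence $u$ is $L$-smooth on the ball of radius $2\|v\|/L$ about $o$. The number $b=\|\operatorname{grad}u(o)\|=|\langle A,v\rangle|/a$ satisfies
$$b\le\|v\|,\qquad|\chi|=a^2b^2 .$$

*Step 2: positive curvature.* Let $\tau=1$, and suppose that $ab>\pi L/2$. Then $\pi/a<2b/L$, so $u$ is $L$-smooth on the whole sphere. Let $\gamma$ be the unit-speed great circle through $o$ in the direction of $\operatorname{grad}u(o)$. Then $(u\circ\gamma)'(t)\ge b-L|t|$, and periodicity gives
$$0=\int_{-\pi/a}^{\pi/a}(u\circ\gamma)'\,dt\ge\frac{2\pi b}a-\frac{\pi^2L}{a^2}>0 .$$
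This is a contradiction.

*Step 3: negative curvature.* Let $\tau=-1$, and suppose that $ab>\sqrt5\pi L/2$. Take a metric circle through $o$ whose radius $t$ satisfies $\cosh(at)=3/2$. It has length $\sqrt5\pi/a$ and encloses area $\pi/a^2$. It stays within distance $\sqrt5\pi/(2a)<b/L$ of $o$.

By the Gauss–Bonnet theorem, parallel transport around this circle is $-I$. Thus (2.1) gives $2b\le\sqrt5\pi L/a$, again a contradiction. ∎

**Theorem 5.2.** *Let $\mathcal M$ be complete and locally symmetric. Let $g$ be $L$-smooth on $\mathcal M$, let $h$ be proper and lower semicontinuous, and let $\Delta<\infty$. With the stepsize $\lambda=1/(2L)$, Algorithm 1 satisfies*
$$\sum_{k\ge1}\|\xi_k\|^2\le10L\Delta,\qquad\text{and hence}\qquad N(\varepsilon)\le\frac{10L\Delta}{\varepsilon^2}.$$
*Theorem 4.5 applies as well.*

*Under the bounds on $h$ and $V$ in Corollary 4.6, it suffices that $g\in C^1(\mathcal M)$ be $L$-smooth on the $90\rho$-neighbourhood of $\mathcal L_0$, where $\rho=G/L+\sqrt{(h_{\max}-h_{\min})/L}$.*

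*Proof.* Both $R$ and $\gamma_x'$ are parallel along $\gamma_x$, so the spectrum of $R(\cdot,\gamma_x')\gamma_x'$ is constant. By Lemma 5.1, item 3 of Assumption 4.1 holds with
$$\Lambda_+=\frac\pi2L,\qquad\Lambda_-=\frac{\sqrt5\pi}2L .$$
Then $\lambda_*=\frac2{\pi L}\arctan\frac\pi2>\frac1{2L}$, and
$$\mu_\lambda=L\Big(1+\frac{\sqrt5\pi}2\coth\frac{\sqrt5\pi}4\Big)<5L .$$
Apply Theorem 4.4.

For the local statement, we have $\varphi_+(\lambda)=(1-2/\pi)/\sqrt2$, which gives $C_\lambda<28$. Let $U$ be the open $28\rho$-neighbourhood of $\mathcal L_0$. For $x\in U$,
$$\frac{2\|V(x)\|}L\le\frac{2G}L+56\rho\le58\rho .$$
So Lemma 5.1 applies at every point of $U$, and Corollary 4.6 gives the claim. ∎

Euclidean spaces are symmetric, so by [4] this bound is optimal over the class up to the numerical constant. If $L$ is unknown, the backtracking bound of Theorem 4.4 applies with $L+\Lambda<5L$.

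## 6 Manifolds without Curvature Bounds

We now drop item 3 of Assumption 4.1. Instead of using Jacobi fields, we compare both geodesics of a step with the gradient flow of $g$, whose stability depends only on $L$.

**Lemma 6.1.** *Let $g$ be $L$-smooth on $\mathcal M$, let $\lambda\le1/(8L)$, and let $\|V(p)\|\le G$. For all $q\in\mathcal M$ and $\xi\in V(q)+\lambda^{-1}\operatorname{conv}W(q,z)$,*
$$E(q)\ge\frac\lambda{12}\|\xi\|^2-4L^2G^2\lambda^3 .$$

*Proof.* As before, take $\xi=V(q)+w/\lambda$ with $w\in W(q,z)$. Put $\theta=\lambda L\le1/8$ and $\tau=LG\lambda^{3/2}$. For $0\le t\le\lambda$, consider the geodesics
$$b(t)=T_{\lambda-t}(p),\qquad c(t)=\exp_q\big((1-t/\lambda)w\big),$$
which both start at $z$. For $\sigma\in\{b,c\}$, let $u_\sigma=\sigma'-V(\sigma)$. Then
$$u_b(\lambda)=0,\qquad u_c(\lambda)=-\xi,\qquad\|D_tu_\sigma\|\le L\|\sigma'\|\quad\text{a.e.}$$
Let $\alpha$ and $\beta$ be the $L^2(0,\lambda)$ norms of $u_c$ and $u_b$. From $\|u_b(t)\|\le LG(\lambda-t)$ we get $\beta\le\tau/\sqrt3$.

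Expanding the square shows that
$$\frac12\int_0^\lambda\|\sigma'\|^2dt-g(\sigma(\lambda))+g(z)=\frac12\int_0^\lambda\big(\|u_\sigma\|^2-\|V(\sigma)\|^2\big)dt .$$
Subtracting the identity for $b$ from that for $c$ gives
$$E(q)=\frac{\alpha^2-\beta^2}2-\frac12\int_0^\lambda\big(\|V(c)\|^2-\|V(b)\|^2\big)dt. \tag{6.1}$$

Let $\delta(t)=d(b(t),c(t))$. The first variation formula along a minimal geodesic from $b(t)$ to $c(t)$, together with (2.1), gives
$$\delta'\le L\delta+\|u_b\|+\|u_c\|\quad\text{a.e.}$$
Since $\delta(0)=0$, Gronwall's inequality yields
$$D:=L\sqrt\lambda\,\max_t\delta(t)\le\theta e^\theta(\alpha+\beta)\le\frac{\alpha+\beta}7 .$$

We also have $\|V(b)\|\le(1+\theta)G$ and $\|V(c)\|\le\|V(b)\|+L\delta$. The term subtracted in (6.1) is therefore at most
$$(1+\theta)G\sqrt\lambda\,D+\frac{D^2}2\le1.3\,\tau(\alpha+\beta)+\frac{\alpha^2+\beta^2}{49}.$$
Using $1.3\,\tau\alpha\le0.22\,\alpha^2+1.93\,\tau^2$ and $\beta\le\tau/\sqrt3$, we obtain
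$$E(q)\ge\frac{\alpha^2}4-3\tau^2. \tag{6.2}$$

Finally, for every $t$,
$$\|\xi\|\le\|u_c(t)\|+\theta\|c'\|\le(1+\theta)\|u_c(t)\|+\theta(1+\theta)G+\theta L\delta(t).$$
Taking $L^2$ norms gives
$$\sqrt\lambda\,\|\xi\|\le(1+\theta)(\alpha+\tau)+\theta D\le1.2(\alpha+\tau).$$
Hence $\alpha^2\ge\lambda\|\xi\|^2/3-\tau^2$, and (6.2) proves the claim. ∎

**Theorem 6.2.** *Let $\mathcal M$ be any complete manifold. Let $g$ be $L$-smooth on $\mathcal M$ with $\|V\|\le G$ on $\mathcal L_0$, let $h$ be proper and lower semicontinuous, and let $\Delta<\infty$. With the stepsize $\lambda=\min\{1/(8L),\ \varepsilon/(10LG)\}$,*
$$N(\varepsilon)\le240\,L\max\{1,G/\varepsilon\}\,\frac\Delta{\varepsilon^2}.$$

*Proof.* Suppose that $p_k\in\mathcal L_0$ and $\|\xi_{k+1}\|>\varepsilon$. By (3.2) and Lemma 6.1,
$$f(p_k)-f(p_{k+1})\ge\lambda\varepsilon^2\Big(\frac1{12}-\frac1{25}\Big)\ge\frac{\lambda\varepsilon^2}{24}.$$
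In particular, $p_{k+1}\in\mathcal L_0$. Induction and summation give $N(\varepsilon)\le24\Delta/(\lambda\varepsilon^2)$. ∎

## 7 A Worst-Case Example

The following example is a finely corrugated plane. The function $g$ has a large gradient along the corrugations, whereas $f$ decreases across them. A single iteration can cross only a few corrugations, however large the stepsize is.

**Theorem 7.1.** *Let $L,G,\kappa,\Delta>0$ and $0<\varepsilon\le G/10$. There are a complete surface with $|K|\le\kappa$, an $L$-smooth function $g$ with $\|V\|\le G$, a Lipschitz function $h$, and a point $p_0$ with $f(p_0)-\inf f=\Delta$, with the following property. For every sequence of positive stepsizes and every choice of exact steps, $p_k$ is not $\varepsilon$-stationary whenever*
$$k<\frac{G\min\{\sqrt\kappa,L/\varepsilon\}\,\Delta}{1000\,\varepsilon^2}.$$

*Proof.* Put
$$\nu=\min\{\sqrt\kappa,L/\varepsilon\},\qquad\omega=\frac{G\nu}{49\varepsilon},\qquad\delta=\frac{49\varepsilon^2}G\le\frac G2 .$$
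Let $n(y)=G-\delta\sin^2(\omega y)$, and equip $\mathbb R^2$ with the complete metric $n(y)^{-2}dx^2+dy^2$. Define
$$g=x,\qquad F(y)=\max\{\Delta-2\varepsilon y,0\},\qquad h=F(y)-x,\qquad p_0=(0,0).$$
Then $f=F(y)$ and $f(p_0)-\inf f=\Delta$. Since $h$ is Lipschitz, exact steps exist for every stepsize.

We have $V=n^2\partial_x$, so $\|V\|=n\le G$. In the orthonormal frame $(n\partial_x,\partial_y)$, the Hessian of $g$ has zero diagonal and off-diagonal entries $n'$. Thus
$$\|\operatorname{Hess}g\|\le\delta\omega=\varepsilon\nu\le L .$$
The Gauss curvature is $K=n''/n-2(n'/n)^2$. Since $n\ge G/2$,
$$|K|\le\frac{4\delta\omega^2}G+\frac{8\delta^2\omega^2}{G^2}\le\frac{8\delta\omega^2}G=\frac{8\nu^2}{49}\le\kappa .$$
Let $\mathcal Z=(\pi/\omega)\mathbb Z$ be the set on which $n=G$.

*The gradient step changes $y$ by at most $\pi/\omega$.* Along the geodesic $s\mapsto T_s(p)$, the momentum $\dot x/n^2=-1$ and the speed are conserved. Therefore
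$$\dot y^2+n(y)^2=n(y_p)^2 .$$
If $y_p\notin\mathcal Z$, the geodesic can never reach $\mathcal Z$. If $y_p\in\mathcal Z$, then $n'(y_p)=0$, the line $y=y_p$ is a geodesic, and $y$ stays constant.

*The proximal step changes $y$ by less than $2\pi/\omega$.* Let $q$ minimize $H$. Let $(x(t),y(t))$, $0\le t\le\lambda$, be a minimal geodesic from $z$ to $q$. Then
$$H(q)+x_z=F(y(\lambda))+\int_0^\lambda\Big(\frac{\dot x^2}{2n^2}-\dot x+\frac{\dot y^2}2\Big)dt\ \ge\ I(y),$$
where
$$I(y)=F(y(\lambda))+\frac12\int_0^\lambda\big(\dot y^2-n(y)^2\big)dt .$$
Conversely, let $\tilde y$ be any Lipschitz path starting at $y_z$. Solving $\dot{\tilde x}=n(\tilde y)^2$ with $\tilde x(0)=x_z$ produces an endpoint $\tilde q$ with $H(\tilde q)+x_z\le I(\tilde y)$. So $y$ minimizes $I$ among such paths.

Suppose that $|y(\lambda)-y_z|\ge2\pi/\omega$. Then there is a time $t_*$ with $y(t_*)\in\mathcal Z$ and $D:=|y(\lambda)-y(t_*)|\ge\pi/\omega$. Let $\tilde y$ follow $y$ until $t_*$ and remain constant afterwards. Since $G^2-n^2\ge49\varepsilon^2\sin^2(\omega y)$,
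$$I(y)-I(\tilde y)\ge\frac12\int_{t_*}^\lambda\big(\dot y^2+G^2-n^2\big)dt-2\varepsilon D\ge7\varepsilon\int_{t_*}^\lambda|\sin(\omega y)|\,|\dot y|\,dt-2\varepsilon D .$$
After time $t_*$, the path crosses $\lfloor\omega D/\pi\rfloor\ge\omega D/(2\pi)$ full intervals between consecutive points of $\mathcal Z$. Each contributes at least $2/\omega$ to the last integral. Hence
$$I(y)-I(\tilde y)\ge\Big(\frac7\pi-2\Big)\varepsilon D>0,$$
which contradicts minimality.

*Conclusion.* The $y$-coordinate of $p_k$ is at most $3\pi k/\omega$. On $\{y<\Delta/(2\varepsilon)\}$, the function $f$ is smooth with gradient norm $2\varepsilon$. An $\varepsilon$-stationary iterate therefore requires
$$k\ge\frac{\omega\Delta}{6\pi\varepsilon}=\frac{G\nu\Delta}{294\pi\varepsilon^2},$$
and $294\pi<1000$. ∎

For bounded stepsizes, the example can also be made to satisfy the assumptions of [2]. All runs of a given length then stay in the interior of a fixed ball $B$. Adding $d^2(\cdot,B)$ to $h$ does not change these runs, and it makes $h$ bounded below and the sublevel sets of $f$ compact.

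**Corollary 7.2.** *Let $\varepsilon\le G/10$ and $\kappa\ge L^2/G^2$. Consider all problems on complete manifolds with $|K|\le\kappa$, an $L$-smooth $g$ with $\|V\|\le G$, a proper lower semicontinuous $h$, and initial gap at most $\Delta$. With exact steps and the best possible stepsizes, the worst-case value of $1+N(\varepsilon)$ is, up to universal constants,*
$$1+G\min\Big\{\sqrt\kappa,\frac L\varepsilon\Big\}\frac\Delta{\varepsilon^2}.$$
*If instead $\kappa<L^2/G^2$, a constant stepsize gives $N(\varepsilon)\le10L\Delta/\varepsilon^2$.*

*Proof.* Theorem 4.4 with $\Lambda_\pm=G\sqrt\kappa$ gives $N(\varepsilon)\le(6L+4G\sqrt\kappa)\Delta/\varepsilon^2$. Theorem 6.2 gives $N(\varepsilon)\le240LG\Delta/\varepsilon^3$. The lower bound is Theorem 7.1. ∎

## 8 Conclusion & Outlook

Curvature affects the intrinsic proximal gradient method only through the Jacobi operator along gradient steps. On symmetric spaces, the smoothness of $g$ already controls this operator, and the method has Euclidean complexity. On general manifolds the dependence is unavoidable, and Corollary 7.2 gives its exact order.

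Our lower bound concerns Algorithm 1 with arbitrary stepsizes. It remains open whether a different method using the same two operations attains $O(L\Delta/\varepsilon^2)$ on every manifold. We have also not treated the retraction-based variant proposed in [2].
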